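\documentclass[11pt,reqno]{amsart}
\usepackage[british]{babel}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lda}{\Lambda}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\HH}{\mathsf H}
\newcommand{\CC}{\mathsf C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
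\DeclareMathOperator{\supp}{supp}
\newcommand{\para}[1]{\smallskip\noindent\emph{#1}\ }

\begin{document}
\title[Short proofs for the integer-valued membrane model]
{Short Proofs of Localisation and Delocalisation for the Integer-Valued
Membrane Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cipriani, Dan and Hazra proved two theorems on the integer-valued membrane
model in a box with zero boundary conditions. In dimension two and at high
temperature, every logarithmic Laplace transform is within a factor $1+\eps$
of the Gaussian one, uniformly in the box and the test function. In dimensions
three and four, the height variance stays bounded at all temperatures. We give
short, self-contained proofs of both theorems in full. In dimension two, a
covariance inequality lets us delete the integer constraints at random, which
replaces the Fr\"ohlich--Spencer expansion. In higher dimensions, a recursion
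for block averages modulo one replaces the G\"opfert--Mack mass-gap theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This article concerns the integer-valued membrane model (IVMM) on
$\Lda=[-L,L]^d\cap\Z^d$. It is the random function $m:\Z^d\to\Z$, equal to
zero off $\Lda$, with weight
\[
 \exp\Big[-\frac\beta2\sum_{x\in\Z^d}(\Delta m(x))^2\Big],
 \qquad \Delta u(x)=\sum_{y\sim x}(u(y)-u(x)).
\]
With real heights, the same weight defines a Gaussian field whose variance at
the origin grows like $L^2$, $L$ and $\log L$ in dimensions two, three and
four. The question is whether this growth survives when the heights are
integers.

For the gradient interaction in dimension two, Fr\"ohlich and Spencer \cite{FS}
showed that Gaussian fluctuations do survive at high temperature; see
\cite{KP,Wirth} for accounts of their method. Delocalisation for gradient
models has since been obtained by planar percolation arguments
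\cite{Lammers,AHPS} and by the renormalisation group \cite{BPR}. In dimension
three, G\"opfert and Mack \cite{GM} proved that the integer-valued free field
has a mass gap at every temperature.

The question for the membrane model was answered by Cipriani, Dan and Hazra
\cite{CDH}. We give new proofs of their two results.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item For $d=2$ and small $\beta$, all logarithmic Laplace transforms are
within a factor $1+\eps$ of the Gaussian ones, and $\E[m(0)^2]$ has order
$L^2/\beta$ (Theorems~\ref{thm:lower} and~\ref{thm:var}).
\item For $d=3,4$ and any $\beta>0$, $\E[m(0)^2]$ is bounded in $L$
(Theorem~\ref{thm:loc}).
\end{enumerate}
The proof of (i) in \cite{CDH} carries out the Fr\"ohlich--Spencer programme.
It expands into ensembles of charges, bounds their coefficients by multiscale
coverings, and builds spin waves which are exactly affine near all smaller
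charges. The proof of (ii) there rests on the theorem of \cite{GM}. We need
none of these ingredients. Our tools are Poisson summation, the Poincar\'e
inequality on a cube, and the lattice Gaussian inequality of Regev and
Stephens-Davidowitz \cite{RSD}, whose short proof we include.

Let us describe the arguments. For (i), the starting point is
Lemma~\ref{lem:key}. Suppose that the configuration space contains a vector of
small energy. Then, for the purpose of bounding the covariance from below, we
may toss a biased coin. With high probability the field becomes real-valued in
the direction of that vector; otherwise the energy in that direction is
doubled. One toss at each site leaves integer constraints only on a sparse
Bernoulli set. Further tosses delete the isolated clusters of this set at
larger and larger scales. We end with a real Gaussian field whose stiffness
has been raised on a sparse random set, and one test function bounds its
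variance.

For (ii), we show that the average of a slope of $m$ over a large cube is very
close to an integer. The key is that the average over a cube, multiplied by
eight, is the sum of the averages over its eight octants, and that a
correlation inequality lets us treat the octants as independent.

Several ideas are borrowed. The passage to slopes in (ii) and the role of
affine functions in (i) come from \cite{CDH}. Making a function locally affine
with a cut-off is a device of \cite{Schweiger}, also used in \cite{CDH}.
Multiscale spin waves go back to \cite{MS,FS}. Erasing isolated clusters of a
Bernoulli set scale by scale is a method of G\'acs \cite{Gacs}, in the form
given in \cite{DRS}. A different comparison between pure and randomly diluted
models, based on Wells' inequality, is discussed in \cite{DEG}. We are not
aware of earlier versions of Lemma~\ref{lem:key} or of the proof of
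Proposition~\ref{prop:phase}.

\para{Structure of the paper.}
The statements and the standard tools are in Section~\ref{sec:main}.
Section~\ref{sec:loc} treats $d\ge3$ and Section~\ref{sec:lower} treats $d=2$;
they can be read independently. Appendix~\ref{app:var} derives the upper bound
and the order of the variance, and Appendix~\ref{app:gauss} proves the known
correlation inequalities that we use.

\section{Main results}\label{sec:main}
We identify $\R^\Lda$ with the functions on $\Z^d$ that vanish off $\Lda$, and
write $\la u,v\ra=\sum_xu(x)v(x)$. Let $D_iu(x)=u(x+e_i)-u(x)$,
$\nabla u=(D_iu)_i$ and $\HH u=(D_iD_ju)_{i,j}$. Since
$-\Delta=\sum_iD_i^\top D_i$, summation by parts gives
\[
 \cE(u,v):=\sum_{x\in\Z^d}\HH u(x)\cdot\HH v(x)=\la u,\Delta^2v\ra,
 \qquad u,v\in\R^\Lda.
\]
The form $\cE(u):=\cE(u,u)$ is positive definite on $\R^\Lda$.

\begin{definition}
The IVMM on $\Lda$ at inverse temperature $\beta>0$ is the random element $m$
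of $\Z^\Lda$ with $\prob(m=g)$ proportional to $\exp[-\beta\cE(g)/2]$.
\end{definition}

For $f\in\R^\Lda$, let $\sigma_f\in\R^\Lda$ satisfy $\Delta^2\sigma_f=f$ on
$\Lda$. Equivalently, $\cE(\sigma_f,u)=\la f,u\ra$ for all $u\in\R^\Lda$. The
next four statements are Proposition~2.5 and Theorems~2.6--2.8 of \cite{CDH}.

\begin{proposition}\label{prop:upper}
For all $d$, $\beta$, $L$ and $f$, we have
$\E[\e^{\la m,f\ra}]\le\exp[\la\sigma_f,f\ra/(2\beta)]$.
\end{proposition}

\para{Localisation in higher dimensions.}
Our proof treats all $d\ge3$ at once.

\begin{theorem}\label{thm:loc}
Let $d\ge3$ and $\beta>0$. There is $c_\beta<\infty$ such that
$\E[m(0)^2]\le c_\beta$ for all $L\ge1$.
\end{theorem}

\para{Delocalisation in dimension two.}
Here the threshold depends on neither $L$ nor $f$.

\begin{theorem}\label{thm:lower}
Let $d=2$ and $\eps\in(0,1)$. There is $\beta_\eps>0$ such that, whenever
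$0<\beta<\beta_\eps$, $L\ge1$ and $f\in\R^\Lda$,
\[
 \E\big[\e^{\la m,f\ra}\big]\ge
 \exp\Big[\frac{\la\sigma_f,f\ra}{2(1+\eps)\beta}\Big]
 \qquad\text{and}\qquad
 \E\big[\la m,f\ra^2\big]\ge\frac{\la\sigma_f,f\ra}{(1+\eps)\beta}.
\]
\end{theorem}

\begin{theorem}\label{thm:var}
Let $d=2$. There are $\beta_0,c,C>0$ such that
$cL^2/\beta\le\E[m(0)^2]\le CL^2/\beta$ for $0<\beta<\beta_0$ and $L\ge1$.
The second inequality needs no restriction on $\beta$.
\end{theorem}

\para{Standard tools.}
Let $B$ be a lattice cube of side $\ell$, meaning $\ell$ sites per side. Write
$h_B$ for the average of $h$ over $B$, and $\cD_B(h)$ for the sum of
$(h(x)-h(y))^2$ over the edges inside $B$. For non-empty $B'\subset B$,
Jensen's inequality and the Poincar\'e inequality give
\begin{equation}\label{eq:poincare}
 |B'|\,(h_{B'}-h_B)^2\le\sum_{x\in B}(h(x)-h_B)^2\le\ell^2\cD_B(h).
\end{equation}

We shall work with fields that are partly discrete and partly continuous. Let
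$E$ be a finite-dimensional real vector space with an inner product
$Q(\cdot,\cdot)$, and put $Q(x)=Q(x,x)$. Let $\Gamma\subset E$ be a closed
subgroup, that is, the orthogonal sum of a subspace and a lattice. The
\emph{Gaussian on $(\Gamma,Q)$} is the random vector $X$ with density
proportional to $\e^{-Q/2}$ with respect to Haar measure on $\Gamma$. The
Gaussian on a coset of $\Gamma$ is defined in the same way. Set
\[
 \theta_\Gamma(u)=\frac{\int_\Gamma\e^{-Q(x+u)/2}\,dx}
                       {\int_\Gamma\e^{-Q(x)/2}\,dx},\qquad
 \Gamma^*=\{y\in E:Q(x,y)\in2\pi\Z\text{ for all }x\in\Gamma\}.
\]
Then $\Gamma^{**}=\Gamma$. If $Y$ is the Gaussian on $(\Gamma^*,Q)$, we have
\begin{equation}\label{eq:poisson}
 \e^{-Q(u)/2}\,\E\big[\e^{Q(X,u)}\big]=\theta_\Gamma(u)=\E[\cos Q(Y,u)].
\end{equation}
The second equality is Poisson summation if $\Gamma$ is a lattice of full
rank, and it is clear if $\Gamma=\{0\}$ or $\Gamma=E$. The general case is an
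orthogonal sum of these three. Expanding \eqref{eq:poisson} to second order in
$u$ gives
\begin{equation}\label{eq:dualvar}
 \var Q(X,u)=Q(u)-\E[Q(Y,u)^2].
\end{equation}

The next proposition collects known inequalities \cite{RSD}; see also
\cite{FP,AHPS}. It is proved in Appendix~\ref{app:gauss}.

\begin{proposition}\label{prop:gauss}
Let $X$ be the Gaussian on $(\Gamma,Q)$. Let $F$ be a linear functional on
$E$, and put $\|F\|=\sup\{F(x):Q(x)\le1\}$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $\exp[\frac12\var F(X)]\le\E[\e^{F(X)}]\le\exp[\frac12\|F\|^2]$.
\item Under the Gaussian on any coset of $\Gamma$, the variance of $F$ is at
least $\var F(X)$.
\item Let $X'$ be the Gaussian on $(\Gamma',Q')$ in a space $E'$. Let
$T:E'\to E$ be linear, with $T\Gamma'\subset\Gamma$ and $Q(Tu)\le Q'(u)$ for
all $u\in E'$. Then
\[
 \theta_{\Gamma'}(u)\le\theta_\Gamma(Tu),\qquad
 \E[\cos F(TX')]\ge\E[\cos F(X)],\qquad
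 \var F(TX')\le\var F(X).
\]
\end{enumerate}
\end{proposition}

\section{Proof of Theorem~\ref{thm:loc}}\label{sec:loc}
In this section, constants may depend on $\beta$ only. All cubes are
three-dimensional, and their sides are powers of two. If $B'\subset B$ are
cubes and $B'$ has side $\ell$, then
\begin{equation}\label{eq:chain}
 |h_{B'}-h_B|\le C\ell^{-1/2}\cD_B(h)^{1/2}.
\end{equation}
When $B$ has side $2\ell$, this follows from \eqref{eq:poincare}. In general,
sum along a chain of nested cubes with doubling sides.

\subsection{Block averages modulo one}
Let $B$ have side $2^k$, and put $\Pi_Bh=h|_B-h_B$. Equip the mean-zero
functions on $B$ with the form $\beta\cD_B$, and let $X_B$ be the Gaussian on
the lattice $\cL_B=\Pi_B\Z^B$. All values of a function $u\in\cL_B$ agree
modulo one. Call their common class $\tau(u)\in\R/\Z$, and set
\[
 v_k=\E[1-\cos2\pi\tau(X_B)].
\]
Note that $\cos2\pi\tau(u)=\cos2\pi u(x)$ for any $x\in B$, so that
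Proposition~\ref{prop:gauss}(c) applies to this observable. Also $v_k\le1$, by
\eqref{eq:poisson} for $\cL_B^*$. We write $|t|$ for the distance from $t$ to
$0$ in $\R/\Z$.

\begin{lemma}\label{lem:tail}
For each $\eta>0$ there is $c>0$ such that
$\prob(|\tau(X_B)|\ge\eta)\le8^k\exp[-c2^k]$ for all $k$.
\end{lemma}

\begin{proof}
Divide $B$ into $N=8^{\lfloor k/3\rfloor}$ equal cubes $B_i$, and pick
$x_i\in B_i$. Then $N\ge2^{k-2}$ and $|B_i|\ge4^k$. If $u_B=0$, then
\eqref{eq:chain} with $\ell=1$ and \eqref{eq:poincare} give
\[
 \sum_iu(x_i)^2\le2\sum_i(u(x_i)-u_{B_i})^2+2\cdot4^{-k}\sum_{x\in B}u(x)^2
 \le C_1\cD_B(u).
\]
Let $\cL_B^0$ be the kernel of $\tau$, and let $\vartheta$ be the
$\theta$-function of $\Z\subset\R$ for the form $\beta x^2/C_1$. The map
$u\mapsto(u(x_i))_i$ sends $\cL_B^0$ into $\Z^N$. So, for $u\in\cL_B$ with
$\tau(u)=t$, Proposition~\ref{prop:gauss}(c) yields
\[
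 \prob(\tau(X_B)=t)\le\frac{\prob(\tau(X_B)=t)}{\prob(\tau(X_B)=0)}
 =\theta_{\cL_B^0}(u)\le\vartheta(t)^N.
\]
By \eqref{eq:poisson}, $\vartheta$ is continuous on $\R/\Z$ and
$\vartheta(t)<1$ for $t\ne0$. Since $\tau$ takes $8^k$ values, the lemma
follows.
\end{proof}

\begin{proposition}\label{prop:phase}
For all $k\ge0$, $v_k\le C6^{-k}$.
\end{proposition}

\begin{proof}
Let $B$ have side $2^{k+1}$ and octants $B_1,\dots,B_8$. The map
$u\mapsto(\Pi_{B_i}u)_i$ sends $\cL_B$ into $\prod_i\cL_{B_i}$ and does not
increase the energy. For $u\in\cL_B$ we have $\sum_iu_{B_i}=0$, and hence
$\sum_i\tau(\Pi_{B_i}u)=8\tau(u)$. The Gaussian on the product has independent
symmetric components. Therefore Proposition~\ref{prop:gauss}(c) gives
\[
 \E[\cos16\pi\tau(X_B)]\ge(1-v_k)^8\ge1-8v_k.
\]
The ratio $(1-\cos16\pi t)/(1-\cos2\pi t)$ tends to $64$ as $t\to0$. Choose
$\eta$ so that it is at least $48$ for $0<|t|<\eta$. Then
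\[
 v_{k+1}\le\tfrac16v_k+2\,\prob(|\tau(X_B)|\ge\eta).
\]
Multiply by $6^{k+1}$ and iterate. The error terms are summable by
Lemma~\ref{lem:tail}.
\end{proof}

\subsection{From slopes to heights}
Let $B\subset\Z^3\times\{0\}^{d-3}$ be a cube of side $2^k$, let $j\le3$, and
put $F(u)=(D_ju)_B$. We have $\cD_B(D_ju)\le\cE(u)$. The map
$u\mapsto\Pi_BD_ju$ sends $\Z^\Lda$ into $\cL_B$, and
$\tau(\Pi_BD_jm)=-F(m)$ modulo one. By Proposition~\ref{prop:gauss}(c),
\[
 \E[1-\cos2\pi F(m)]\le v_k.
\]
Let the larger cube in \eqref{eq:chain} grow to infinity. As $D_ju$ has finite
support, we get $F(u)^2\le C2^{-k}\cE(u)$ for all $u\in\R^\Lda$. The upper
bound in Proposition~\ref{prop:gauss}(a) then gives $\E[F(m)^6]\le C8^{-k}$.
For every real $t$ we have $t^2\le1-\cos2\pi t+16t^6$, as one sees by
separating the cases $t^2\le1/4$ and $t^2>1/4$. Since $F(m)=m_{B+e_j}-m_B$,
Proposition~\ref{prop:phase} implies
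\begin{equation}\label{eq:slope}
 \E\big[(m_{B+e_j}-m_B)^2\big]\le C6^{-k}.
\end{equation}

Now let $B^{(k)}=\{0,\dots,2^k-1\}^3\times\{0\}^{d-3}$. Each octant of
$B^{(k+1)}$ is reached from $B^{(k)}$ by at most $3\cdot2^k$ unit
translations. Moreover $m_{B^{(0)}}=m(0)$, and $m_{B^{(k)}}\to0$ in $L^2$ for
fixed $L$. By \eqref{eq:slope} and the triangle inequality,
\[
 \|m(0)\|_{L^2}\le\sum_{k\ge0}\|m_{B^{(k+1)}}-m_{B^{(k)}}\|_{L^2}
 \le C\sum_{k\ge0}2^k6^{-k/2}<\infty.
\]
The bound does not depend on $L$, which proves Theorem~\ref{thm:loc}.\qed

\section{Proof of the lower bound: Theorem~\ref{thm:lower}}\label{sec:lower}
In this section $d=2$, constants are absolute, and
$B(z,r)=\{x\in\Z^2:|x-z|_\infty\le r\}$. A \emph{weight} is a function
$w:\Z^2\to[1,\infty)$. For a weight $w$ and a set $S\subset\Lda$, put
\[
 \cE_w(u)=\sum_{x\in\Z^2}w(x)|\HH u(x)|^2,\qquad
 \Gamma_S=\{u\in\R^\Lda:u(x)\in\Z\text{ for }x\in S\}.
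\]
Let $\cov(\Gamma,Q)$ be the covariance matrix of the Gaussian on $(\Gamma,Q)$,
and set
\[
 \CC(S,w)=\cov(\Gamma_S,\beta\cE_w).
\]
Thus $\CC(\Lda,1)$ is the covariance of the IVMM, while $\CC(\varnothing,w)$
is that of a real Gaussian field. The symbol $\succeq$ denotes the
positive-semidefinite order.

\subsection{Proof of Theorem~\ref{thm:lower} using Theorem~\ref{thm:random}}
The following theorem removes the integer constraints, at the price of a
random weight which is rarely different from one.

\begin{theorem}\label{thm:random}
For every $\delta>0$ there is $\beta'_\delta>0$ with the following property.
For $0<\beta<\beta'_\delta$ and $L\ge1$, there is a random triple $(S,w,T)$,
taking finitely many values, where $S\subset\Lda$, $w$ is a weight and
$T:\R^\Lda\to\R^\Lda$ is linear, such that:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\CC(\Lda,1)\succeq\mathbf E[T\,\CC(S,w)\,T^\top]$;
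\item for all $u\in\R^\Lda$, $\cE(Tu)\le\cE_w(u)$, and $\HH Tu=\HH u$ on
$\{w=1\}$;
\item $\mathbf P(S\ne\varnothing)\le\delta$, and
$\mathbf E[w(x)\mathbf 1_{\{w(x)>1\}}]\le\delta$ for all $x\in\Z^2$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose $\delta$ with $1-5\delta=(1+\eps)^{-1}$, and take
$\beta_\eps=\beta'_\delta$. Write $\sigma=\sigma_f$, $\Omega=\{w>1\}$ and
$J=\sum_\Omega w|\HH\sigma|^2$. By (ii), $\sum_\Omega|\HH T\sigma|^2\le J$. By
(iii), $\mathbf E[J]\le\delta\cE(\sigma)$. The variational formula for the
inverse of a positive-definite matrix gives
\begin{align*}
 \beta\la f,T\,\CC(\varnothing,w)\,T^\top f\ra
 &=\sup_{u\in\R^\Lda}\{2\la f,Tu\ra-\cE_w(u)\}
  \ge2\cE(\sigma,T\sigma)-\cE_w(\sigma)\\
 &=\sum_{\Omega^c}|\HH\sigma|^2+2\sum_\Omega\HH\sigma\cdot\HH T\sigma-J
  \ge\cE(\sigma)-4J.
\end{align*}
Keeping only the event $\{S=\varnothing\}$ in (i), we obtain
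\[
 \beta\,\E[\la m,f\ra^2]\ge(1-\delta)\cE(\sigma)-4\mathbf E[J]
 \ge(1-5\delta)\la\sigma_f,f\ra.
\]
This is the variance bound. The bound on the Laplace transform follows from it
by Proposition~\ref{prop:gauss}(a).
\end{proof}

\subsection{Relaxing one integer constraint}
For a non-zero vector $a$, let
\[
 Q_a(x)=Q(x)+\frac{Q(x,a)^2}{Q(a)}.
\]
This is the form $Q$ with the energy in the direction of $a$ doubled. If
$a\in\Gamma$, then $\Gamma+\R a=\Gamma+[0,1]a$ is again a closed subgroup.

\begin{lemma}\label{lem:key}
Let $\Gamma$ be a closed subgroup of $(E,Q)$, and let $a\in\Gamma$ satisfy
$0<Q(a)\le1$. If $\e^{-1/Q(a)}\le p\le1$, then
\[
 \cov(\Gamma,Q)\succeq(1-p)\cov(\Gamma+\R a,Q)+p\cov(\Gamma,Q_a).
\]
\end{lemma}

\begin{proof}
Take coordinates in which $Q$ is the Euclidean form, and put $e=a/|a|$. Fix
$f\in E$. Let $V$, $V_0$, $V_1$ be the variances of $x\mapsto x\cdot f$ for
$(\Gamma,Q)$, $(\Gamma+\R a,Q)$, $(\Gamma,Q_a)$ respectively. We must show
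that $V_0-V\le p(V_0-V_1)$.

Let $Y$ be the Gaussian on $(\Gamma^*,Q)$, with law $\prob$. Put
\[
 \xi=Y\cdot e\in\frac{2\pi}{|a|}\Z,\qquad G=Y\cdot f,\qquad b=e\cdot f,
 \qquad\gamma=\E[G^2\mid\xi=0].
\]
The dual of $\Gamma+\R a$ is $\Gamma^*\cap e^\perp$. The matrix of $Q_a$ is
$M=1+ee^\top$, with inverse $1-\frac12ee^\top$. The dual of $\Gamma$ for $Q_a$
is $M^{-1}\Gamma^*$, and the Gaussian on it is $M^{-1}Y$ under the law
\[
 d\prob'=Z^{-1}\e^{\xi^2/4}\,d\prob,\qquad Z=\E[\e^{\xi^2/4}].
\]
Three applications of \eqref{eq:dualvar} therefore give
\begin{equation}\label{eq:three}
 V=|f|^2-\E[G^2],\qquad V_0=|f|^2-\gamma,\qquad
 V_1=|f|^2-\tfrac12b^2-\E'\big[(G-\tfrac12b\xi)^2\big].
\end{equation}

Let $g$ be an independent standard normal variable. By
Proposition~\ref{prop:gauss}(a),
$Z=\E[\e^{g\xi/\sqrt2}]\le\E[\e^{g^2/4}]=\sqrt2$. If $\xi\ne0$, then
$\xi^2\ge4\pi^2/Q(a)\ge4\pi^2$, and so
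\begin{equation}\label{eq:density}
 \xi^2\,\frac{d\prob}{d\prob'}\le\sqrt2\,\xi^2\e^{-\xi^2/4}
 \le\e^{-\xi^2/8}\le p.
\end{equation}

Given $\xi$, the law of $Y$ is the same under $\prob$ and $\prob'$. It is the
Gaussian on a coset of $\Gamma^*\cap e^\perp$. By
Proposition~\ref{prop:gauss}(b), both terms in
\[
 \psi(\xi):=\big(\var(G\mid\xi)-\gamma\big)
            +\E\big[G-\tfrac12b\xi\mid\xi\big]^2
\]
are non-negative. They vanish at $\xi=0$, and otherwise $\xi^2\ge2$. Hence
\[
 \E[G^2\mid\xi]-\gamma\le2\psi(\xi)+\tfrac12b^2\xi^2
 \le\xi^2\big(\psi(\xi)+\tfrac12b^2\big).
\]
Take expectations and use \eqref{eq:density} and \eqref{eq:three}:
\[
 V_0-V=\E[G^2]-\gamma\le p\,\E'\big[\psi(\xi)+\tfrac12b^2\big]=p(V_0-V_1).
 \qedhere
\]
\end{proof}

For $Q=\beta\cE_w$, the Cauchy--Schwarz inequality shows that doubling has
only a local cost:
\begin{equation}\label{eq:double}
 Q_a\le\beta\cE_{w'}\quad
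 \text{if $w'\ge w$ everywhere and $w'\ge2w$ on $\supp(\HH a)$.}
\end{equation}

\subsection{Deleting an isolated cluster}
\begin{proposition}\label{prop:island}
There are constants $A\ge2$ and $c_0>0$ with the following property. Let
$z\in\Z^2$, let $r\ge4$ and $n\ge1$ be integers, and put $s=2^nr$ and
$B=B(z,5s)$. Suppose that
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item $S\cap B\subset B(z,r)$;
\item $w\le W$ on $B$;
\item $w$ has average at most $100$ on $B(z,t)$ for all integers
$t\in[r,5s]$.
\end{enumerate}
Let $w'=AW$ on $B$ and $w'=w$ elsewhere. Then there is a linear map
$T:\R^\Lda\to\R^\Lda$ such that
\begin{equation}\label{eq:T}
 \cE_w(Tu)\le\cE_{w'}(u),\qquad\HH Tu=\HH u\ \text{ off }B,
\end{equation}
and, whenever $3\e^{-c_0n/\beta}\le p\le1$,
\begin{equation}\label{eq:island}
 \CC(S,w)\succeq(1-p)\,T\,\CC(S\setminus B,w')\,T^\top+p\,\CC(S,w').
\end{equation}
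\end{proposition}

\begin{proof}
Fix a smooth $\chi:\R^2\to[0,1]$, equal to $1$ on $[-1,1]^2$ and supported in
$[-2,2]^2$. Put $\chi_t(x)=\chi((x-z)/t)$. Using twice the rule
$D_i(gv)=g(\cdot+e_i)D_iv+vD_ig$, we get the pointwise bound
\begin{equation}\label{eq:product}
 |\HH(\chi_tv)|\le C\big(|\HH v|+t^{-1}|\nabla v|+t^{-2}|v|\big).
\end{equation}
We speak of the \emph{interior case} if $B(z,2s)\subset\Lda$, and of the
\emph{boundary case} otherwise.

\para{Step 1: making the field affine on the cluster.}
Choose a square $B'\subset B$ of side $s$. In the boundary case, we can and do
choose it at distance at least $2$ from $\Lda$. Let $Pu$ be the affine
function for which $v=u-Pu$ and $\nabla v$ have mean zero on $B'$. Define
\[
 Tu=u-\chi_s\,(u-Pu).
\]
In the boundary case $Pu=0$, so $Tu\in\R^\Lda$ in both cases. We have $Tu=Pu$
on $B(z,s)$ and $Tu=u$ off $B(z,2s)$. Since $|B|\le C|B'|$, applying
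\eqref{eq:poincare} to $v$, $D_1v$ and $D_2v$ gives
\[
 s^{-4}\sum_Bv^2\le Cs^{-2}\sum_B|\nabla v|^2\le C\sum_B|\HH u|^2.
\]
By \eqref{eq:product}, $\sum_B|\HH Tu|^2\le A\sum_B|\HH u|^2$ for an absolute
constant $A\ge2$. Together with (2), this proves \eqref{eq:T}.

In the boundary case, $Tu$ vanishes on $S\cap B$, so
$T\Gamma_{S\setminus B}\subset\Gamma_S$. By Proposition~\ref{prop:gauss}(c),
$\CC(S,w)$ then dominates both $T\,\CC(S\setminus B,w')\,T^\top$ and
$\CC(S,w')$, and \eqref{eq:island} follows. From now on we are in the interior
case.

\para{Step 2: three vectors of small energy.}
Put
\[
 \eta=\frac1n\sum_{j=0}^{n-1}\chi_{2^jr},\qquad
 a_1=\eta,\quad a_2=(x_1-z_1)\eta,\quad a_3=(x_2-z_2)\eta.
\]
The function $\eta$ equals $1$ on $B(z,r)$ and vanishes off $B(z,s)$. By (1),
each $a_i$ lies in $\Gamma_S$. Let $g\in\{1,x_1-z_1,x_2-z_2\}$ and $t\ge4$.
Then $\HH(\chi_tg)$ vanishes outside the annulus
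$\{t/2\le|x-z|_\infty\le3t\}$, and it is bounded by $C/t$ by
\eqref{eq:product}. Each point lies in at most three of the annuli with
$t=2^jr$. Hence, by (3),
\[
 \cE_w(a_i)\le\frac3{n^2}\sum_{j=0}^{n-1}\frac{C}{(2^jr)^2}
 \sum_{B(z,3\cdot2^jr)}w\le\frac1{c_0n}
\]
for an absolute constant $c_0>0$.

\para{Step 3: relaxing the three directions.}
Let $Q=\beta\cE_w$, $\Gamma^0=\Gamma_S$ and $\Gamma^i=\Gamma^{i-1}+\R a_i$.
Define $q$ by $(1-q)^3=1-p$. The hypothesis on $p$ gives
$Q(a_i)\le\beta/(c_0n)\le1$ and $q\ge p/3\ge\e^{-1/Q(a_i)}$. By
\eqref{eq:double} and Proposition~\ref{prop:gauss}(c), we have
$\cov(\Gamma^{i-1},Q_{a_i})\succeq\CC(S,w')$. Three applications of
Lemma~\ref{lem:key} with parameter $q$ thus give
\[
 \CC(S,w)\succeq(1-p)\cov(\Gamma^3,Q)+p\,\CC(S,w').
\]
If $u\in\Gamma_{S\setminus B}$, then $Tu-\eta Pu$ vanishes on $S\cap B$ and
equals $u$ on $S\setminus B$, so it lies in $\Gamma_S$. Since $\eta Pu$ is a
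linear combination of the $a_i$, we get
$T\Gamma_{S\setminus B}\subset\Gamma^3$. By \eqref{eq:T} and
Proposition~\ref{prop:gauss}(c),
$\cov(\Gamma^3,Q)\succeq T\,\CC(S\setminus B,w')\,T^\top$. This proves
\eqref{eq:island}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:random}}
We use the scales and probabilities
\[
 r_k=2^{k^3},\qquad s_k=2^{k^2}r_k,\qquad R_k=\frac{r_{k+1}}8,\qquad
 p_k=\frac12\Big(\frac{r_k}{r_{k+1}}\Big)^4.
\]
For $k\ge10$ they satisfy
\begin{equation}\label{eq:scales}
 s_k\le4^{-k^2}R_k,\qquad2r_{k+1}^6\le r_k^8,\qquad p_k\ge3\e^{-10k^2}.
\end{equation}
Let $K\ge10$ be a large integer, depending only on $\delta$. Choose
$\beta'_\delta$ so that every $\beta<\beta'_\delta$ satisfies
\begin{equation}\label{eq:beta}
 \beta\le c_0/10,\qquad\e^{-1/(1280\beta)}\le r_K^{-4}.
\end{equation}
We start from $(S,w,T)=(\Lda,1,\mathrm{id})$, for which (i) and (ii) hold, and
make random updates that preserve them. Each round of updates uses fresh
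independent coins, one attached to each site.

\para{Step 1: the initial thinning.}
Visit the sites $x\in\Lda$ in turn, and write $\mathbf 1_x$ for the indicator
of $x$. With probability $1-r_K^{-4}$, delete $x$ from $S$. Otherwise keep
$x$, and double $w$ on the six points of $\supp(\HH\mathbf 1_x)$. The weight
never exceeds $64$, and $\cE(\mathbf 1_x)=20$, so
$\beta\cE_w(\mathbf 1_x)\le1280\beta\le1$. By Lemma~\ref{lem:key} with
$a=\mathbf 1_x$, together with \eqref{eq:double} and \eqref{eq:beta}, each
update preserves (i). It clearly preserves (ii). Call the result
$(S_K,w_K,T_K)$.

\para{Step 2: the update at scale $k\ge K$.}
Call $z\in S_k$ a \emph{centre} if $S_k\cap B(z,R_k)\subset B(z,r_k)$ and $z$
is the lexicographically first point of $S_k\cap B(z,R_k)$. Distinct centres
are more than $R_k$ apart, so their boxes $B(z,5s_k)$ are disjoint. Let $U_k$
be the union of these boxes.

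At each centre $z$ in turn, apply Proposition~\ref{prop:island} with $r=r_k$,
$n=k^2$, $W=A^k$ and $p=p_k$, and call the resulting map $T_z$. Set
$w=A^{k+1}$ on $B(z,5s_k)$. With probability $1-p_k$, according to the coin at
$z$, also delete $S\cap B(z,r_k)$ from $S$ and replace $T$ by $TT_z$. By
\eqref{eq:island} and \eqref{eq:T}, this preserves (i) and (ii). Call the
final result $(S_{k+1},w_{k+1},T_{k+1})$.

We check the hypotheses of the proposition. As the boxes are disjoint, it is
enough to do so for $S_k$ and $w_k$. The condition on $p_k$ follows from
\eqref{eq:scales} and \eqref{eq:beta}. Condition (1) holds at every centre,
and (2) holds because $w_k\le A^k$ by induction. For (3), note that
\[
 w_k\le64+\sum_{j=K}^{k-1}A^{j+1}\mathbf 1_{U_j}.
\]
If $j<k$ and $t\ge r_k$, then $t\ge R_j$, so $B(z,t)$ meets at most
$C(t/R_j)^2$ boxes of scale $j$. These cover a fraction at most $C(s_j/R_j)^2$
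of it. The average of $w_k$ on $B(z,t)$ is therefore at most
$64+C\sum_{j\ge K}A^{j+1}16^{-j^2}$, which is less than $100$ for large $K$.

\para{Step 3: the constraints die out.}
The event $\{x\in S_k\}$ depends only on coins within distance $r_k/4$ of $x$.
This is clear for $k=K$. It follows in general by induction, because
$\{x\in S_{k+1}\}$ is determined by $S_k\cap B(x,r_k+R_k)$ and the new coins
in $B(x,r_k)$, and $r_k+R_k+r_k/4\le r_{k+1}/4$. In particular,
$\{x\in S_k\}$ and $\{y\in S_k\}$ are independent if $|x-y|_\infty>r_k/2$.

Suppose that $x\in S_k$ and that no $y\in S_k$ satisfies
$r_k/2<|x-y|_\infty\le2R_k$. Then the first point of $S_k\cap B(x,r_k/2)$ is a
centre, and $x$ is deleted with conditional probability $1-p_k$. Hence
$\pi_k=\max_x\mathbf P(x\in S_k)$ satisfies
\[
 \pi_{k+1}\le p_k\pi_k+r_{k+1}^2\pi_k^2,\qquad\pi_K=r_K^{-4}.
\]
By \eqref{eq:scales} and induction, $\pi_k\le r_k^{-4}$ for all $k\ge K$.

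It follows that $\mathbf P(x\in U_j)\le r_{j+1}^2\pi_j\le r_j^{-1}$ for all
$x\in\Z^2$. Therefore, for all $k\ge K$,
\[
 \mathbf E\big[w_k(x)\mathbf 1_{\{w_k(x)>1\}}\big]
 \le64\cdot6\,r_K^{-4}+\sum_{j\ge K}A^{j+1}r_j^{-1},
\]
which is at most $\delta$ for large $K$. Finally,
$\mathbf P(S_k\ne\varnothing)\le|\Lda|r_k^{-4}\le\delta$ once $k$ is large
enough. For such $k$, the triple $(S_k,w_k,T_k)$ satisfies (i)--(iii). Only
this last choice of $k$ depends on $L$.\qed

\appendix
\section{The upper bound and the variance in dimension two}\label{app:var}
\subsection{Proof of Proposition~\ref{prop:upper}}
For the form $\beta\cE$, the functional $F=\la\cdot,f\ra$ has
$\|F\|^2=\la\sigma_f,f\ra/\beta$. Apply Proposition~\ref{prop:gauss}(a).\qed

\subsection{Proof of Theorem~\ref{thm:var}}
Let $f$ be the indicator of the origin. By Proposition~\ref{prop:gauss}(a) and
Theorem~\ref{thm:lower} with $\eps=1/2$, it suffices to show that
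\[
 \la\sigma_f,f\ra=\sup_{u\in\R^\Lda\setminus\{0\}}\frac{u(0)^2}{\cE(u)}
\]
has order $L^2$. With $\chi$ as in the proof of Proposition~\ref{prop:island},
the function $u(x)=\chi(2x/L)$ has $u(0)=1$ and $\cE(u)\le CL^{-2}$.
Conversely, for any $u\in\R^\Lda$, the value $u(0)$ is the sum of $D_1D_2u$
over $\{-L-1,\dots,-1\}^2$. Hence $u(0)^2\le(L+1)^2\cE(u)$.\qed

\section{Discrete Gaussians: proof of Proposition~\ref{prop:gauss}}
\label{app:gauss}
The arguments are those of \cite{RSD}, written for closed subgroups. They rest
on the inequality
\begin{equation}\label{eq:RSD}
 \theta_\Gamma(u)^2\theta_\Gamma(v)^2\le\theta_\Gamma(u+v)\theta_\Gamma(u-v),
 \qquad u,v\in E.
\end{equation}
To prove it, we may assume that $\Gamma$ is discrete, after projecting onto
the orthogonal complement of its continuous part. Put
$\rho(u)=\sum_{x\in\Gamma}\e^{-Q(x+u)/2}$, and
$g_c(u)=\sum_{x\in c}\e^{-Q(x+u)/4}$ for $c\in\Gamma/2\Gamma$. The map
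$(x,y)\mapsto(x+y,x-y)$ is a bijection from $\Gamma^2$ onto the pairs that are
congruent modulo $2\Gamma$. By the parallelogram law,
\[
 \rho(u)\rho(v)=\sum_cg_c(u+v)g_c(u-v).
\]
In particular $\sum_cg_c(u)^2=\rho(u)\rho(0)$. The Cauchy--Schwarz inequality
now gives \eqref{eq:RSD}.

\para{Parts \textup{(a)} and \textup{(b)}.}
Write $F=Q(\cdot,v)$, so that $\|F\|^2=Q(v)$, and put
$\lambda(u)=\log\E[\e^{Q(X,u)}]$. By \eqref{eq:poisson},
\[
 \lambda(u)=\tfrac12Q(u)+\log\theta_\Gamma(u)\le\tfrac12Q(u),
\]
which is the upper bound in (a). By \eqref{eq:RSD},
$\lambda(u+tv)+\lambda(u-tv)-2\lambda(u)\ge2\lambda(tv)$. Dividing by $t^2$
and letting $t\to0$ gives
\[
 \partial_v^2\lambda(u)\ge\partial_v^2\lambda(0)=\var F(X).
\]
The left side is the variance of $F$ under the Gaussian on $\Gamma-u$, so (b)
holds. Integrating twice along the segment from $0$ to $v$ gives the lower
bound in (a).

\para{Part \textup{(c)}.}
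First let $\Gamma'\subset\Gamma$ lie in the same space $(E,Q)$. By
\eqref{eq:RSD},
\[
 \theta_{\Gamma'}(u)\theta_{\Gamma'}(v)
 \le\tfrac12\big(\theta_{\Gamma'}(v+u)+\theta_{\Gamma'}(v-u)\big).
\]
Integrate over $v\in\Gamma/\Gamma'$ with respect to Haar measure. The integral
of $\theta_{\Gamma'}(v\pm u)$ is a fixed positive multiple of
$\theta_\Gamma(u)$, so $\theta_{\Gamma'}\le\theta_\Gamma$.

In general, let $T^*$ be the adjoint of $T$ for $Q$ and $Q'$. The map
$Iu=(Tu,(1-T^*T)^{1/2}u)$ is an isometry from $E'$ into $E\oplus E'$, and
$I\Gamma'\subset\Gamma\oplus E'$. Therefore
\[
 \theta_{\Gamma'}(u)=\theta_{I\Gamma'}(Iu)
 \le\theta_{\Gamma\oplus E'}(Iu)=\theta_\Gamma(Tu).
\]
This is the first inequality of (c). The map $T^*$ is also a contraction, and
it sends $\Gamma^*$ into $(\Gamma')^*$. Hence
$\theta_{\Gamma^*}(v)\le\theta_{(\Gamma')^*}(T^*v)$, which by
\eqref{eq:poisson} is the second inequality. The third follows from the second
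on replacing $F$ by $tF$ and letting $t\to0$.\qed

\end{document}
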